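\documentclass[11pt]{article}

\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[onehalfspacing]{setspace}
\usepackage[round]{natbib}

\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\theoremstyle{plain}
\newtheorem{theorem}[example]{Theorem}

\title{A Taste for Variety: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a model of Ashkenazi-Golan, Karos, and Lehrer, the payoff of an action falls with the frequency of its past use. Their main theorem says that a stationary strategy maximizes the limit inferior of the average payoffs. We derive it from one application of the Cauchy--Schwarz inequality and one summation by parts. We also treat their other two evaluations by short arguments. For discounting we obtain their theorem with an explicit error bound. For the limit superior we show that a stationary strategy is optimal exactly when all actions have the same basic payoff. This strengthens one direction of their characterization and corrects the other.
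\end{abstract}

\noindent\textbf{Keywords:}\quad Repeated decision problem; frequency-dependent payoffs; stationary strategies; logarithmic averages

\section{Introduction}

An old anecdote has it that Henri IV of France served his confessor partridge, the man's favorite dish, day after day, until he groaned ``toujours perdrix''. Had the confessor been in charge of the menu, he could have given each dish a fixed share of his dinners. He could also have lived on turnips for long stretches, so as to enjoy the partridge all the more afterwards. Does such scheming pay in the long run?

\citet{AKL}, henceforth AKL, study a model of this situation.\footnote{Theorem numbers, and all comments on statements and proofs, refer to the arXiv version of May 2024. We have not compared them with the journal text.} Every action has a basic payoff, which is reduced in proportion to the share of earlier periods in which that action was used. Play is called stationary if these shares converge. The main theorem of AKL (their Theorem 4.2) asserts that scheming is useless to a decision maker who cares about the limit inferior of her average payoff: the best stationary play is optimal. Their proof cuts time into geometrically growing blocks, approximates the payoff in each block, and follows a weighted average of a quadratic function of the frequencies through two nested limits. We know of no other proof.

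The proof given here needs none of these steps. We give period $t$ the weight $1/t$ and look at one action at a time. The Cauchy--Schwarz inequality then shows that, up to a vanishing error, the weighted average payoff of any history is at most the stationary payoff of its own weighted frequencies. The theorem follows at once.

AKL prove two further theorems, and we cover these as well. Their Theorem 5.4 states that stationary play is suboptimal for the limit superior if and only if the best stationary play uses two actions with different basic payoffs. We show that it is suboptimal as soon as two such actions exist, whether they are used or not, as the opening remarks of their Section 5 suggest. This contains the ``if'' part of their theorem and shows that the ``only if'' part fails as stated. Their Theorem 6.1 says that stationary play is nearly optimal for a patient decision maker who discounts both the past and the future. We prove it with a bound that holds for all discount factors.

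Payoffs that depend on past frequencies were studied in games by \citet{BW} and \citet{JBW}. \citet{AP,APc} analyze the case in which the frequencies enter the payoff additively. They discuss one-player examples, the first of which they attribute to Contou-Carr\`ere, in which it is best to begin with a poor action and to switch after a fixed fraction of the horizon. Our construction for the limit superior follows this pattern. The advantage of postponing good actions also drives the swapping argument of AKL, and our treatment of discounting keeps their idea of expanding the increments of a squared frequency.

Outside economics, the weights $1/t$ are classical. They define the logarithmic means of summability theory \citep{Hardy} and the logarithmic density of number theory \citep[e.g.,][]{DE}. The summation by parts that compares them with ordinary averages is standard in both fields. Our contribution to the main theorem is the observation that these weights reduce it to the Cauchy--Schwarz inequality.

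We proceed as follows. Section \ref{sec:prelim} sets up the model, and Section \ref{sec:stat} computes what stationary play earns. Section \ref{sec:liminf} proves the main theorem. Sections \ref{sec:limsup} and \ref{sec:disc}, which are independent of it and of each other, deal with the limit superior and with discounting. No result of AKL is used.

\section{Preliminaries}\label{sec:prelim}

Fix a finite nonempty set $A$ of \emph{actions}, \emph{basic payoffs} $u:A\to[0,\infty)$, and a \emph{fatigue parameter} $\gamma\in(0,1]$. Put $M=\max_a u(a)$, and let $\Delta(A)$ be the set of probability vectors on $A$. A \emph{history} is a sequence $\vec a=(a_1,a_2,\ldots)$ of actions, and $\vec a^t$ consists of its first $t$ terms. A strategy matters only through the history it generates, so we work with histories.

The \emph{frequency} of $a$ after $t\geq1$ periods is
\[
\varphi(a\mid\vec a^t)=\frac1t\sum_{s=1}^t\mathbf 1_{a_s=a},
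\]
and $\varphi(a\mid\vec a^0)=0$. The \emph{stage payoff} and the \emph{average payoff} are
\[
g_t=\bigl(1-\gamma\varphi(a_t\mid\vec a^{t-1})\bigr)u(a_t)\geq0
\qquad\text{and}\qquad
U^T(\vec a)=\frac1T\sum_{t=1}^Tg_t .
\]
The averages need not converge, which leads to the two values
\[
\underline V=\sup_{\vec a}\,\liminf_{T\to\infty}U^T(\vec a)
\qquad\text{and}\qquad
\overline V=\sup_{\vec a}\,\limsup_{T\to\infty}U^T(\vec a).
\]

If action $a$ is used for the $k$-th time in period $t$, then $\varphi(a\mid\vec a^{t-1})\geq(k-1)/t$, and therefore
\begin{equation}\label{eq:stage}
g_t\leq\Bigl(1-\gamma\,\frac kt\Bigr)u(a)+\frac Mt .
\end{equation}

\section{Stationary histories}\label{sec:stat}

A history is \emph{stationary} if $\varphi(\cdot\mid\vec a^t)$ converges to some $x\in\Delta(A)$. Then $g_t-(1-\gamma x_{a_t})u(a_t)\to0$, so the average payoff converges to
\[
F(x)=\sum_{a\in A}x_a(1-\gamma x_a)u(a).
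\]
Every $x\in\Delta(A)$ occurs in this way: by the strong law of large numbers, independent draws from $x$ almost surely form a stationary history with limit $x$. Hence the best long-run payoff of a stationary history is
\[
V^*=\max_{x\in\Delta(A)}F(x),
\]
and $V^*\leq\underline V\leq\overline V$. Other histories can exceed $V^*$ by a fixed margin again and again.

\begin{example}\label{exa}
Take two actions with $u(a)=1$ and $u(b)=10$, and let $\gamma=0.4$. Then $F(x)=6-x_a-4.4x_a^2$. So $V^*=6$, and the optimal stationary frequency puts all its weight on $b$.

After any given finite history, play $a$ until period $n$ and then $b$ until period $10n$. As $n\to\infty$, the average payoff over the first $n$ periods tends to $0.6$. The payoff in a period $t\in(n,10n]$ is $6+4n/t+o(1)$, uniformly in $t$. Thus
\[
U^{10n}\longrightarrow\frac1{10}\Bigl(0.6+\int_1^{10}\Bigl(6+\frac4s\Bigr)ds\Bigr)=5.46+0.4\ln10>6.38 .
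\]
Repeating this with ever larger $n$ gives $\overline V>6.38$.\hfill$\square$
\end{example}

\section{No history beats $V^*$ in the limit inferior}\label{sec:liminf}

By Example \ref{exa}, we cannot hope to bound $U^T$ by $V^*+o(1)$. The idea is that such a bound does hold once period $t$ carries the weight $1/t$. Since these weights have infinite sum, the ordinary averages cannot then stay above $V^*$ by a fixed margin forever.

\begin{theorem}[AKL, Theorem 4.2]\label{thm:liminf}
The values $\underline V$ and $V^*$ are equal.
\end{theorem}

\begin{proof}
Fix a history and a horizon $T$, and let $H=\sum_{t=1}^T1/t$. For an action $a$, let $t_1<\cdots<t_n$ be the periods up to $T$ in which it is used (possibly none), and put
\[
x_a=\frac1H\sum_{k=1}^n\frac1{t_k}.
\]
Each period belongs to exactly one action, so $x\in\Delta(A)$. By the Cauchy--Schwarz inequality and $n\leq T$,
\[
(Hx_a)^2\leq\Bigl(\sum_{k=1}^n\frac1k\Bigr)\Bigl(\sum_{k=1}^n\frac k{t_k^2}\Bigr)\leq H\sum_{k=1}^n\frac k{t_k^2},
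\qquad\text{that is,}\qquad
\sum_{k=1}^n\frac k{t_k^2}\geq Hx_a^2 .
\]
Divide (\ref{eq:stage}) by $t$ and sum over $t\leq T$, grouping the periods by action. This gives
\[
\sum_{t=1}^T\frac{g_t}t\leq\sum_{a\in A}\bigl(Hx_a-\gamma Hx_a^2\bigr)u(a)+\sum_{t=1}^T\frac M{t^2}\leq HF(x)+2M\leq HV^*+2M .
\]
The partial sums of $g_t-V^*$ are $t(U^t-V^*)$, so summation by parts yields
\[
(U^T-V^*)+\sum_{t=1}^{T-1}\frac{U^t-V^*}{t+1}=\sum_{t=1}^T\frac{g_t-V^*}t\leq2M
\]
for every $T$. If $\liminf_tU^t>V^*$, the left-hand side would tend to infinity with $T$. Hence $\underline V\leq V^*$. The reverse inequality was noted in Section \ref{sec:stat}.
\end{proof}

\section{Unequal basic payoffs lift $\overline V$ above $V^*$}\label{sec:limsup}

The scheme of Example \ref{exa} works in general. The decision maker spends about $n$ periods on one suitable action and then returns to the optimal stationary frequencies. The detour costs her at most $nV^*$. In every later period $t$ it earns her a bonus of order $n/t$, and these bonuses eventually outweigh the cost. Drawing the later actions at random makes the computation exact. The history we end up with is deterministic.

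\begin{theorem}\label{thm:limsup}
We have $\overline V>V^*$ if and only if $u$ is not constant on $A$.
\end{theorem}

\begin{proof}
Suppose that $u$ is not constant. Then $F$ is positive at the uniform distribution, so $V^*>0$. Let $x$ maximize $F$, and put $q=\sum_ax_a^2u(a)$, which is positive as $F(x)>0$.

There is an action $b$ with $x_bu(b)<q$. Otherwise all the numbers $x_au(a)$ would be at least $q$, which is their mean under $x$. Then $x$ would have full support, and all these numbers would equal $q$. At an interior maximum the partial derivatives $u(a)-2\gamma x_au(a)$ of $F$ coincide, so $u$ would be constant.

Fix $c$ with $0<c<q-x_bu(b)$ and an integer $L\geq2$ with $\gamma c\ln L\geq V^*+1$. Take any finite history. Append $b$ at least once, and so often that the resulting frequency vector $y$ satisfies
\[
q-\sum_{a\in A}x_ay_au(a)\geq c .
\]
This is possible because $y$ tends to the point mass at $b$. Let $n$ be the length reached, and draw the actions of periods $n+1,\ldots,T=Ln$ independently from $x$. For $n\leq t<T$, the frequency $\varphi(a\mid\vec a^t)$ has mean $x_a-\frac nt(x_a-y_a)$ and is independent of $a_{t+1}$. Thus
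\[
\mathbb E[g_{t+1}]=F(x)+\frac{\gamma n}t\Bigl(q-\sum_{a\in A}x_ay_au(a)\Bigr)\geq V^*+\frac{\gamma cn}t .
\]
The first $n$ payoffs are nonnegative and $\sum_{t=n}^{T-1}1/t\geq\ln L$, so
\[
\mathbb E\bigl[TU^T\bigr]\geq(T-n)V^*+\gamma cn\ln L\geq TV^*+n .
\]
Some realization therefore has $U^T\geq V^*+1/L$. So every finite history has a proper extension with average payoff at least $V^*+1/L$, and $L$ does not depend on the history. Extending infinitely often gives $\overline V\geq V^*+1/L$.

Now suppose that $u\equiv M$, and let $m=|A|$. Fix a history and a horizon $T$, and let $k_t$ be the number of uses of $a_t$ up to and including period $t$. No positive integer occurs more than $m$ times among $k_1,\ldots,k_T$, so the $t$-th smallest of these numbers is at least $t/m$. By the rearrangement inequality, the sum $\sum_{t\leq T}k_t/t$ does not increase when the $k_t$ are put in increasing order. Hence this sum is at least $T/m$, and (\ref{eq:stage}) gives
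\[
U^T\leq\Bigl(1-\frac\gamma m\Bigr)M+\frac MT\sum_{t=1}^T\frac1t .
\]
The first term is the value of $F$ at the uniform distribution, and the second tends to zero. So $\overline V\leq V^*$.
\end{proof}

\noindent In particular, $\overline V>V^*$ whenever an optimal stationary frequency gives positive weight to two actions with different basic payoffs. This is the ``if'' part of Theorem 5.4 of AKL. Example \ref{exa} is a counterexample to the ``only if'' part.

\section{Discounting}\label{sec:disc}

Let $\lambda\in(0,1)$ discount the past and $\delta\in(0,1)$ the future. The \emph{discounted frequency} of $a$ after $t\geq1$ periods is
\[
\varphi^\lambda(a\mid\vec a^t)=\frac{1-\lambda}{1-\lambda^t}\sum_{s=1}^t\lambda^{t-s}\mathbf 1_{a_s=a},
\]
and $\varphi^\lambda(a\mid\vec a^0)=0$. Write $\langle z_t\rangle=(1-\delta)\sum_{t\geq1}\delta^{t-1}z_t$ for the discounted mean of a bounded sequence. The payoff of a history and the value are
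\[
U^{\lambda,\delta}(\vec a)=\Bigl\langle\bigl(1-\gamma\varphi^\lambda(a_t\mid\vec a^{t-1})\bigr)u(a_t)\Bigr\rangle
\qquad\text{and}\qquad
V^{\lambda,\delta}=\sup_{\vec a}U^{\lambda,\delta}(\vec a).
\]
As in Section \ref{sec:liminf}, we show that an action with weighted frequency $x_a$ incurs a weighted fatigue of at least $x_a^2$, up to a small error.

\begin{theorem}\label{thm:disc}
For all $\lambda,\delta\in(0,1)$,
\[
V^*\leq V^{\lambda,\delta}\leq V^*+\eta\sum_{a\in A}u(a),
\qquad\text{where}\quad
\eta=\frac{1-\lambda}2+2\,\frac{1-\delta}{1-\lambda}.
\]
Moreover, some stationary history $\vec a$ has $U^{\lambda,\delta}(\vec a)\geq V^*$.
\end{theorem}

\begin{proof}
Draw all actions independently from a maximizer of $F$. From period $2$ on, the discounted frequencies have this maximizer as their mean and are independent of the current action. So the expected stage payoff equals $V^*$ in these periods, and it is at least $V^*$ in period $1$. Hence $U^{\lambda,\delta}\geq V^*$ with positive probability. The history is almost surely stationary, which proves the lower bound and the last claim.

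For the upper bound, note that a sequence in $[0,1]$ with $z_1=0$ has $\langle z_t\rangle=\delta\langle z_{t+1}\rangle$, and hence
\begin{equation}\label{eq:shift}
0\leq\langle z_{t+1}-z_t\rangle\leq1-\delta .
\end{equation}
Fix a history and an action $a$. Put $e_t=\mathbf 1_{a_t=a}$, $x_a=\langle e_t\rangle$, and $y_t=(1-\lambda)\sum_{s<t}\lambda^{t-1-s}e_s$. Then $y_1=0$ and $0\leq y_t\leq\varphi^\lambda(a\mid\vec a^{t-1})\leq1$. Furthermore,
\begin{align*}
y_{t+1}-y_t&=(1-\lambda)(e_t-y_t),\\
y_{t+1}^2-y_t^2&\leq2(1-\lambda)(e_ty_t-y_t^2)+(1-\lambda)^2 .
\end{align*}
Applying (\ref{eq:shift}) to $y_t$ and to $y_t^2$ gives
\[
x_a-\langle y_t\rangle\leq\frac{1-\delta}{1-\lambda}
\qquad\text{and}\qquad
\langle e_ty_t\rangle\geq\langle y_t^2\rangle-\frac{1-\lambda}2 .
\]
Since $y_t^2\geq x_a^2-2x_a(x_a-y_t)$ and $0\leq x_a\leq1$, we conclude that
\[
\bigl\langle e_t\,\varphi^\lambda(a\mid\vec a^{t-1})\bigr\rangle\geq\langle e_ty_t\rangle\geq x_a^2-\eta .
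\]
So action $a$ contributes at most $(x_a-\gamma x_a^2+\eta)u(a)$ to $U^{\lambda,\delta}$. As $x\in\Delta(A)$, summing over $a$ and using $F(x)\leq V^*$ completes the proof.
\end{proof}

\noindent Take $\delta(\lambda)=1-(1-\lambda)^2$. For $\delta>\delta(\lambda)$ we have $\eta<\frac52(1-\lambda)$. So for each $\varepsilon>0$ there is $\lambda_0<1$ such that $V^*\leq V^{\lambda,\delta}<V^*+\varepsilon$ whenever $\lambda>\lambda_0$ and $\delta>\delta(\lambda)$. This is Theorem 6.1 of AKL.

\section{Summary}

When period $t$ has weight $1/t$, an action that receives a share $x_a$ of the total weight incurs, in the limit, a fatigue of at least $x_a^2$. Stationary play incurs exactly this amount, and so it is optimal for the limit inferior. The same comparison holds approximately under discounting. For the limit superior, a detour of length $n$ is repaid at a rate of order $n/t$, and stationary play is optimal only if all basic payoffs agree.

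\begin{thebibliography}{9}

\bibitem[Abdou and Pnevmatikos(2019)]{AP}
Abdou, J.~M. and N.~Pnevmatikos (2019). Asymptotic value in frequency-dependent games with separable payoffs: a differential approach. \emph{Dynamic Games and Applications} 9, 295--313.

\bibitem[Abdou and Pnevmatikos(2026)]{APc}
Abdou, J.~M. and N.~Pnevmatikos (2026). Correction to: Asymptotic value in frequency-dependent games with separable payoffs: a differential approach. arXiv:2612.44963.

\bibitem[Ashkenazi-Golan, Karos, and Lehrer(2025)]{AKL}
Ashkenazi-Golan, G., D.~Karos, and E.~Lehrer (2025). A taste for variety. \emph{Games and Economic Behavior} 152, 396--422. Preprint: arXiv:2405.00561 (2024).

\bibitem[Brenner and Witt(2003)]{BW}
Brenner, T. and U.~Witt (2003). Melioration learning in games with constant and frequency-dependent pay-offs. \emph{Journal of Economic Behavior and Organization} 50, 429--448.

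\bibitem[Davenport and Erd\H{o}s(1936)]{DE}
Davenport, H. and P.~Erd\H{o}s (1936). On sequences of positive integers. \emph{Acta Arithmetica} 2, 147--151.

\bibitem[Hardy(1949)]{Hardy}
Hardy, G.~H. (1949). \emph{Divergent Series}. Oxford: Clarendon Press.

\bibitem[Joosten, Brenner, and Witt(2003)]{JBW}
Joosten, R., T.~Brenner, and U.~Witt (2003). Games with frequency-dependent stage payoffs. \emph{International Journal of Game Theory} 31, 609--620.

\end{thebibliography}

\end{document}
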